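# A short proof of the truncation theorem for the long-range contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuelsen and Namugera proved that a surviving long-range contact process on $\mathbb Z^d$ still survives when all sufficiently long infections are removed. They assume either symmetric rates of order $\|y\|^{-\alpha}$ with $\alpha>d$, or arbitrary rates that are $O(\|y\|^{-\alpha})$ with $\alpha>2d+1$. We give one short, self-contained proof of both cases. It uses no symmetry, no bound on the speed of growth and no previous block construction, and it applies to all rates that are $O(\|y\|^{-\alpha})$ for some $\alpha>d$. We also recover their theorems on continuity and on extinction at criticality.

## 1. Introduction

A *kernel* is a family $\lambda=(\lambda_y)_{y\in\mathbb Z^d}$ of nonnegative numbers with $\lambda_0=0$ and $0<|\lambda|:=\sum_y\lambda_y<\infty$. In the contact process with parameters $(\lambda,\delta)$, an infected site $x$ infects $x+y$ at rate $\lambda_y$ and recovers at rate $\delta$.

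Let $\xi^A_t$ be the infected set at time $t$, starting from a finite set $A$, and let $\phi_A(\lambda,\delta)$ be the probability that it is never empty. We omit $A$ when $A=\{0\}$. Put
$$\delta_c(\lambda)=\sup\{\delta:\phi(\lambda,\delta)>0\},\qquad \chi(\lambda,\delta)=\int_0^\infty\mathbb E|\xi_t|\,dt .$$
Following [2, 3], call $\lambda$ *resilient* if, whenever $\phi(\lambda,\delta)>0$, the truncated kernel $(\lambda_y1_{\|y\|\le k})_y$ has positive survival probability at the same $\delta$ for all large $k$.

### Previous results

Bezuidenhout and Grimmett [5] proved that the critical nearest-neighbour process dies out. Bezuidenhout and Gray [4] extended this to finite-range attractive systems without symmetry. Grimmett and Hiemer [8, §7] sketched an extension to infinite-range oriented percolation under regularity conditions.

The best result we know for the present model is the truncation theorem of Bethuelsen and Namugera [3, Theorem 1.4]. It states that $\lambda$ is resilient in each of two cases:

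* **(a)** $\lambda$ is invariant under reflections and permutations of the coordinates, and $\lambda_y\asymp\|y\|^{-\alpha}$ for some $\alpha>d$;
* **(b)** $\lambda_y=O(\|y\|^{-\alpha})$ for some $\alpha>2d+1$.

The two cases have separate proofs, and both refer to earlier papers for the renormalization. Case (b) also imports the construction of a tilted box from [4] and a linear growth estimate for long-range first-passage percolation from [6].

### Results

We use the following condition, in which the coordinates may be permuted.

> **(T)** Some $e\in\mathbb Z^d$ has $\lambda_e>0$ and first coordinate $e_1\ne0$. Moreover, there is $\beta<\infty$ such that, for arbitrarily large $r$,
> $$\sum_{|y_1|>2r}\lambda_y\le\beta\sum_{r<|y_1|\le2r}\lambda_y. \tag{1}$$

**Theorem 1.** *Every kernel satisfying* (T) *is resilient. In particular, $\lambda$ is resilient if $\lambda_y=O(\|y\|^{-\alpha})$ for some $\alpha>d$.*

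To see that the second sentence follows from the first, permute the coordinates so that $e$ exists, and put $\tau(r)=\sum_{|y_1|>r}\lambda_y$. If (T) fails, then $\tau>0$ and $\tau(2r)/\tau(r)\to1$. Hence $\tau(2^j)$ decays more slowly than any geometric sequence, which contradicts $\tau(r)=O(r^{d-\alpha})$.

Theorem 1 therefore contains (a) and (b), and it removes both the symmetry and the lower bound on $\lambda$ in the range $d<\alpha\le2d+1$. Kernels whose tails are slowly varying in every nontrivial coordinate are not covered.

The same argument gives the other two theorems of [3], namely Theorems 1.2 and 1.3 there.

**Theorem 2.** *Let $\lambda$ be resilient.*

1. *If $\lambda^{(j)}\to\lambda$ in $\ell^1$ and $\delta^{(j)}\to\delta\in[0,\infty)$, then $\phi(\lambda^{(j)},\delta^{(j)})\to\phi(\lambda,\delta)$ and $\delta_c(\lambda^{(j)})\to\delta_c(\lambda)$.*
2. *For $\delta>0$, we have $\delta=\delta_c(\lambda)$ if and only if $\chi(\lambda,\delta)=\infty$ and $\phi(\lambda,\delta)=0$.*

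### What is borrowed and what is new

As in [5], we characterize survival by a local event. Seeds, the use of martingale convergence and Harris's inequality to find exits, and the comparison with oriented percolation come from that paper. Tilting space-time to make up for the lack of symmetry comes from [4]. Comparing the conditional mean numbers of near and far exits comes from [8], as developed in [3].

The simplifications are these.

* **An infinite strip replaces the box.** The slope and the height can then be chosen one after the other. The slope comes from the connectedness of an interval, and the height from one use of Harris's inequality. This replaces both the symmetry argument in (a) and the box construction in (b).
* **The range of slopes grows with the width of the strip.** We then need only that finitely many sites are infected in finite time. This replaces the linear growth estimate, which was the source of the exponent $2d+1$.
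* **The tail is used at a single large scale.** An upper bound on $\lambda$ already provides such a scale.
* **Steering is deterministic.** We run one trial in each space-time cell and control only one spatial coordinate.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 proves Theorem 2.

## 2. The local criterion

### Standard tools

We use the graphical representation [10]. On $\mathbb Z^d\times[0,\infty)$, place independent Poisson processes of *marks*: recoveries at each site at rate $\delta$, and arrows from $x$ to $x+y$ at rate $\lambda_y$. An arrow is *inside* a region if both its ends are.

A *path* moves forward in time for a finite time, follows finitely many arrows and meets no recovery. Marks at its starting time are ignored. We regard a path as a compact set containing both ends of each arrow it uses. Then $x\in\xi_t^A$ if and only if a path leads from $A\times\{0\}$ to $(x,t)$.

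Besides the strong Markov property, we use three standard facts.

* **Finiteness.** The number of sites infected up to time $t$ is dominated by a Yule process of rate $|\lambda|$.
* **Harris's inequality** [9, Theorem 20.4]. Call an event *decreasing* if it is preserved by deleting arrows and adding recoveries. Two decreasing events are positively correlated.
* **Locality.** Suppose an event is an increasing union of events, each determined by the marks inside a bounded box. Then its probability is lower semicontinuous under pointwise convergence of $(\lambda,\delta)$. Indeed, the marks inside a bounded box form finitely many Poisson processes, whose joint law is continuous in total variation.

An event *occurs at* $z=(x,t)$ if it occurs for the marks after time $t$, translated by $-z$. Let $\mathcal F_t$ be generated by the marks up to time $t$. A *stopping point* is a pair $(x,\sigma)$, where $\sigma$ is a stopping time and $x$ is $\mathcal F_\sigma$-measurable. It *exists* if $\sigma<\infty$.

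**Lemma 3 (independent trials).** *Let the event $F$ be determined by the marks inside a region $D$, and let $z_1,\dots,z_k$ be stopping points. Then*
$$\mathbb P(\text{all }z_i\text{ exist, the sets }z_i+D\text{ are disjoint, and }F\text{ occurs at every }z_i)\le\mathbb P(F)^k .$$

*Proof.* Relabel the points chronologically, and condition on $\mathcal F_\sigma$, where $\sigma$ is the time of $z_k$. All the points are now known, and the later marks form a fresh Poisson process. If the regions are disjoint, the last trial uses only fresh marks inside $z_k+D$, and the other trials use none of these. So the last trial contributes a factor $\mathbb P(F)$. Conclude by induction. ∎

### The criterion

A *frame* consists of a finite nonempty set $A\subset\mathbb Z^d$, a slope $v\in\mathbb R$, and two scales $L,T>0$. Write
$$u(x,t)=x_1-vt,\qquad S(w)=\{(x,t):t\ge0,\ |u(x,t)|<w\},\qquad \Pi=S(12L)\cap\{t<12T\}.$$
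The coordinates $x_2,\dots,x_d$ are unrestricted.

A point $(x,t)\in D$ is a *$D$-seed* if every point of $(x+A)\times\{t\}$ is reached from $A\times\{0\}$ by a path inside $D$. It is a *seed* if this holds with no restriction on the paths, that is, if $x+A\subset\xi^A_t$.

Let $G$ be the event that there are three $\Pi$-seeds, not necessarily distinct:
$$\text{one with }u\ge L,\qquad\text{one with }u\le-L,\qquad\text{one with }t\ge T .$$
Thus $G$ says that $A$ reproduces itself to the right, to the left and upward.

**Proposition 4.** *Suppose that $\lambda$ satisfies* (T), *that $\delta>0$ and that $\phi(\lambda,\delta)>0$. Then for every $\eta>0$ there is a frame with $\mathbb P(G)>1-\eta$.*

**Proposition 5.** *For every $\varepsilon>0$ there is $\eta>0$ such that, for every kernel, every $\delta\ge0$ and every frame, $\mathbb P(G)>1-\eta$ implies $\phi_A>1-\varepsilon$.*

**Proof of Theorem 1.** The case $\delta=0$ is trivial, so let $\delta>0$ and $\phi(\lambda,\delta)>0$. Take $\eta$ from Proposition 5 with $\varepsilon=1/2$, and a frame from Proposition 4. The event $G$ is witnessed by finitely many paths, so by locality $\mathbb P(G)>1-\eta$ also holds for every sufficiently long truncation. For these truncations, $|A|\phi\ge\phi_A>1/2$. ∎

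## 3. Survival implies the criterion

We prove Proposition 4. Fix $\varepsilon\in(0,1/2)$ and put $\varepsilon_0=\varepsilon^4/4$. We shall find a frame with $\mathbb P(G)>1-4\varepsilon$. Write $Q_n=[-n,n]^d\times[0,n]$.

### Choice of $A$ and $L$

By Lévy's 0–1 law, $\phi_{\xi_j}=\mathbb P(\text{survival}\mid\mathcal F_j)\to1$ almost surely on survival. So there are an integer $j$ and a finite set $A$ with
$$\mathbb P(\xi_j=A)>0,\qquad\phi_A>1-\varepsilon_0 .$$
Let $F$ be the event that $(0,0)$ is joined to every point of $A\times\{n\}$ by paths inside $Q_n$. Fix an integer $n>j$ so large that $\gamma:=\mathbb P(F)>0$. This is possible because $A$ can be infected at time $j$ and then have no recovery until time $n$. In particular, $A\subset[-n,n]^d$.

Call a point $z$ *fertile* if $F$ occurs at $z$. If $z$ is infected and fertile, then $z+(0,n)$ is a seed.

From now on the process starts from $A$. Let $X$ be the event that it dies out. Choose the following constants, in this order.

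1. Take an integer $N$ with $(1-\gamma)^N<\varepsilon_0$, and put $M=N(4n+1)^d(n+1)$.
2. Take $h\ge2M$ so large that any sum of independent Bernoulli variables with total mean at least $h/(2+2|\lambda|)$ is at least $M$ with probability at least $1-\varepsilon_0$. Chebyshev's inequality allows this. Put
$$p=\frac{\delta}{\delta+|\lambda|},\qquad c=p^h\exp(-(1+\beta)h).$$
3. By martingale convergence, take an integer $K\ge n$ with
$$\mathbb E\big[(1_X-\mathbb P(X\mid\text{marks inside }Q_K))^2\big]\le c^2\varepsilon_0. \tag{2}$$
4. Put $T_0=12KN$. Take $L>2K$ such that (1) holds with $r=4L$, and so large that the event
$$C=\{\text{all sites infected up to time }2T_0\text{ have }|x_1|<L/2\}$$
has probability greater than $1/2$.

We consider slopes $|v|\le V:=L/(2K)$. For these slopes,
$$|u|<L\quad\text{on }Q_K\supset Q_n. \tag{3}$$
Let $E_\pm$ be the event that there is an $S(11L)$-seed with $\pm u>L$. Let $E_\pm(t)$ be the event that there is one at a time at most $t$. The complements of these events are decreasing.

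### Step 1. For every slope, a seed appears on some side

We show that for every $|v|\le V$,
$$\mathbb P(E_+^c\cap E_-^c)<\varepsilon^4. \tag{4}$$

Let $\mathcal H$ be the $\sigma$-field generated by the marks inside $S(2L)$. Let $I$ be the set of points reached from $A\times\{0\}$ by paths inside $S(2L)$. It is $\mathcal H$-measurable.

An *exit* is the first point outside $S(2L)$ of a path from $A\times\{0\}$. Exits arise in two ways.

* The moving strip leaves behind a site that was in $I$. Such a site never re-enters the strip. Let $\ell$ be the number of these exits. It is $\mathcal H$-measurable.
* An *exit arrow* leads from $I$ to a point outside the strip. Call the arrow and its endpoint *far* if its displacement $y$ has $|y_1|>8L$.

All other exits and exit arrows are *near*. A near exit has $2L\le|u|<10L$. By (3), **if some near exit is fertile, then $E_+\cup E_-$ occurs.**

Given $\mathcal H$, the exit arrows form a Poisson process. Let $m$ and $m'$ be the conditional mean numbers of near and far exit arrows. Every arrow from $I$ with $|y_1|>4L$ leaves the strip. Integrating (1) over $I$ therefore gives
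$$m'\le\beta m .$$

*The quantity $\ell+m$ is unlikely to be small.* Suppose that $I$ contains a point $(x,j)$ with $j$ an integer. Fix an integer $i\ge4L+|v|$. Given $\mathcal F_j$, there is a fixed positive probability of a path from $(x,j)$ to $(x+ie,j+1)$, and such a path produces an exit during $(j,j+1]$. By the conditional Borel–Cantelli lemma, there are almost surely infinitely many exits if $I$ is unbounded in time.

On the event $\{\ell+m<h\}$ there are almost surely finitely many exits, so $I$ is bounded in time. The process then dies out if there is no exit arrow and each of the $\ell$ sites left behind recovers before it sends an arrow. Given $\mathcal H$, these requirements concern disjoint families of unrevealed marks. Hence
$$q:=\mathbb P(X\mid\mathcal H)\ge p^\ell\exp(-m-m')\ge c\qquad\text{on }\{\ell+m<h\}.$$
By (3), $\mathcal H$ contains the marks inside $Q_K$, so (2) gives $\mathbb E[(1_X-q)^2]\le c^2\varepsilon_0$. Therefore
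$$\mathbb P(\ell+m<h)\le\mathbb P(X)+\mathbb P(|1_X-q|\ge c)\le2\varepsilon_0. \tag{5}$$

*If $\ell+m$ is large, some near exit is likely to be fertile.* A *segment* is a set $\{x\}\times[j,j+1)$ with $j$ an integer. We claim that, on $\{\ell+m\ge h\}$, the near exits meet at least $M$ segments with conditional probability at least $1-\varepsilon_0$.

This is clear if $\ell\ge h/2$, because the sites left behind are distinct. Otherwise $m\ge h/2$. Given $\mathcal H$, the segments $s$ receive independent Poisson numbers of near exit arrows, with means $m_s\le|\lambda|$. The mean number of segments that receive one is
$$\sum_s(1-\exp(-m_s))\ge\sum_s\frac{m_s}{1+m_s}\ge\frac m{1+|\lambda|}.$$
The claim follows from the choice of $h$.

There are finitely many exits in each bounded time interval. Go through the near exits chronologically, breaking ties lexicographically. Keep $z$ if $z+Q_n$ is disjoint from the corresponding boxes of the points already kept. The successive kept points are stopping points.

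A kept point and the later points it excludes lie in at most $(4n+1)^d(n+1)$ segments. So at least $N$ points are kept if the near exits meet $M$ segments. By Lemma 3, the probability that $N$ points are kept and none is fertile is at most $(1-\gamma)^N<\varepsilon_0$.

Together with (5) and the claim, this shows that the probability of having no fertile near exit is less than $4\varepsilon_0=\varepsilon^4$. This proves (4).

### Step 2. For some slope, seeds appear on both sides

Let
$$U_\pm=\{v\in[-V,V]:\mathbb P(E_\pm^c)<\varepsilon^2\}.$$
By (4) and Harris's inequality, $\mathbb P(E_+^c)\,\mathbb P(E_-^c)<\varepsilon^4$. So $U_+\cup U_-=[-V,V]$.

Both sets are relatively open. Indeed, $E_\pm$ is witnessed by a point and finitely many compact paths satisfying strict inequalities. If it holds for one slope, it holds with the same marks for all nearby slopes. By Fatou's lemma, $\mathbb P(E_\pm)$ is lower semicontinuous in $v$.

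Both sets are nonempty. On $C$, every seed up to time $2T_0$ has $|x_1|<L/2+n<L$. Thus
$$C\subset E_+(2T_0)^c\ \text{ if }v\ge0,\qquad C\subset E_-(2T_0)^c\ \text{ if }v\le0. \tag{6}$$
If $|v|=V$, then $2T_0|v|\ge12L$, so on $C$ the strip $S(11L)$ contains no infected point at time $2T_0$. There is then no later $S(11L)$-seed. Hence $C\subset E_+^c$ when $v=V$, and $C\subset E_-^c$ when $v=-V$. Since $\mathbb P(C)>1/2$, we get $V\notin U_+$ and $-V\notin U_-$. So $V\in U_-$ and $-V\in U_+$.

An interval is connected, so **there is a slope $v\in U_+\cap U_-$.** Fix it.

### Step 3. Choice of the height

The function $f(t)=\max_\pm\mathbb P(E_\pm(t)^c)$ decreases to a limit less than $\varepsilon^2$. By (6), $f(2T_0)>1/2$. Let $T$ be the largest integer with $f(2T)\ge\varepsilon$. Then $T\ge T_0$ and $f(2T+2)<\varepsilon$. So the right and left seeds required by $G$ both exist, except with probability less than $2\varepsilon$.

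Let $Z$ be the decreasing event that no path from $A\times\{0\}$ inside $S(11L)$ reaches time $2T$. Choose a sign $*$ with $\mathbb P(E_*(2T)^c)\ge\varepsilon$. Since $Z\cap E_*(2T)^c\subset E_*^c$, Harris's inequality gives
$$\varepsilon\,\mathbb P(Z)\le\mathbb P(E_*^c)<\varepsilon^2 .$$
Thus $\mathbb P(Z)<\varepsilon$.

The $N$ times $T+i(n+1)$, $0\le i<N$, lie in $[T,2T]$. At each of them, take the lexicographically first point reached from $A\times\{0\}$ inside $S(11L)$, if there is one. Outside $Z$ all these stopping points exist, and their translates of $Q_n$ are disjoint. By Lemma 3, one of them is fertile, except with probability less than $\varepsilon+\varepsilon_0$. By (3), it produces an $S(12L)$-seed at a time in $[T,3T]$. This is the third seed required by $G$.

Hence $\mathbb P(G^c)<3\varepsilon+\varepsilon_0<4\varepsilon$. ∎

## 4. The criterion implies survival

We prove Proposition 5. Suppose that $\mathbb P(G)>1-\eta$, where $\eta<1/612$, and start the process from $A$.

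**Cells.** For integers $i$ and $j\ge0$, the *cell* $(i,j)$ is the set
$$\{iL\le u\le(i+1)L,\ \ jT\le t\le(j+1)T\}.$$
It is *occupied* if it contains a seed. Cells are closed, and $\xi^A_t$ is finite, right-continuous and piecewise constant. So an occupied cell has an earliest seed, with ties broken lexicographically, and this is a stopping point. The cell is *bad* if it is occupied and $G$ fails at its earliest seed.

Suppose that $(i,j)$ is occupied and not bad. Concatenating paths gives three occupied cells $(i',j')$ with $|i'-i|\le12$ and $0\le j'-j\le12$:

* one with $i'>i$, a *right step*;
* one with $i'<i$, a *left step*;
* one with $j'>j$, an *up step*.

**Steering.** A *vertex* is a pair of integers $(a,b)$ with $b\ge0$ and $a+b$ even. Call it

* *reached* if some cell with $|i-a|\le24$ and $12b\le j<12(b+1)$ is occupied;
* *closed* if one of the $612$ cells with $|i-a|\le25$ and $12b\le j<12(b+1)$ is bad.

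The vertex $(0,0)$ is reached. We claim that
$$\text{if }(a,b)\text{ is reached and not closed, then }(a-1,b+1)\text{ and }(a+1,b+1)\text{ are reached.} \tag{7}$$
Let $a'=a\pm1$, and start at an occupied cell which shows that $(a,b)$ is reached. As long as $j<12(b+1)$, step sideways towards column $a'$ if $|i-a'|>12$, and step up otherwise.

After each step $|i-a'|\le24$, so we never need to step from a bad cell. Sideways steps decrease $|i-a'|$, so they cannot continue forever without an up step. The row $j$ never decreases, and it increases by at most $12$ at a time. The walk therefore stops with $12(b+1)\le j<12(b+2)$. This proves (7).

**Closed vertices are rare.** If two cells differ by at least $25$ in some index, the translates of $\Pi$ by their earliest seeds are disjoint. By Lemma 3, any $k$ cells that are pairwise this far apart are all bad with probability at most $\eta^k$.

Among any $k$ vertices, at least $k/75^2$ are congruent modulo $75$ in both coordinates. Cells belonging to two such vertices differ by at least $25$ in some index. A union bound over the choice of one cell for each of these vertices gives
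$$\mathbb P(k\text{ given vertices are all closed})\le(612\eta)^{k/75^2}. \tag{8}$$

**Contours.** We finish with the usual Peierls argument, as in [7, §10]. If the process dies out, only finitely many vertices are reached. Tile the plane with the diamonds of $\ell^1$-radius $1$ centred at the integer points $(a,b)$ with $a+b$ even. Among the diamonds of reached vertices, take the edge-connected component of the origin. Its outer boundary is a circuit around the origin, of some length $s\ge4$.

A circuit has equally many edges facing any two opposite directions, so $s/2$ of its edges face north-east or north-west. By (7), the vertex just inside each such edge is closed. A vertex accounts for at most two of these edges. The circuit thus determines at least $s/4$ vertices that must be closed.

There are at most $s3^s$ circuits of length $s$ around the origin. By (8),
$$1-\phi_A\le\sum_{s\ge4}s\,3^s\,(612\eta)^{s/(4\cdot75^2)} .$$
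The right side depends only on $\eta$ and tends to $0$ as $\eta\to0$. ∎

This completes the proof of Theorem 1.

## 5. Continuity and extinction at criticality

We prove Theorem 2. For the statements about $\chi$ and for the upper bound on $\delta_c(\lambda^{(j)})$, we use subcritical sharpness, as does [3].

> **Sharpness** (Aizenman and Jung [1]; Swart [11, Theorem 1]). For every kernel $\lambda$ and every $\delta>\delta_c(\lambda)$, we have $\chi(\lambda,\delta)<\infty$.

Let $\lambda$ be resilient, and let $(\lambda^{(j)},\delta^{(j)})\to(\lambda,\delta)$ as in the theorem.

**Lower semicontinuity of $\phi$.** We may assume that $\phi(\lambda,\delta)>0$. Fix $\varepsilon>0$ and take $\eta$ from Proposition 5. We first find a frame with $\mathbb P_{\lambda,\delta}(G)>1-\eta$ for which the event $F$ of Section 3 has positive probability for some $n$.

If $\delta>0$, apply Section 3 to a surviving truncation of $\lambda$. It has finite range, so it satisfies (T) after a permutation of the coordinates. Restoring the long arrows preserves $G$ and $F$.

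If $\delta=0$, take $A=\{0\}$, so that $F$ is certain. Permute the coordinates so that some $e$ has $\lambda_e>0$ and $e_1\ne0$. For a large integer $k$, put
$$T=2k/\lambda_e,\qquad L=k|e_1|/2,\qquad v=ke_1/(2T).$$
With probability tending to $1$ as $k\to\infty$, the infection passes along $0,e,\dots,ke$ by time $T$. The seeds $(0,T)$ and $(ke,T)$ then witness $G$.

Let $W$ be the event that the process started from $\{0\}$ contains a translate of $A$ at some integer time. Apply Lemma 3 to the lexicographically first infected point at each of the times $0,n+1,2(n+1),\dots$. Almost surely on survival, one of these points is fertile. Hence $\mathbb P_{\lambda,\delta}(W)\ge\phi(\lambda,\delta)$.

For all parameters, the Markov property gives $\phi\ge\mathbb P(W)\,\phi_A$. Locality applies to both $W$ and $G$, so Proposition 5 yields
$$\liminf_j\phi(\lambda^{(j)},\delta^{(j)})\ge(1-\varepsilon)\,\phi(\lambda,\delta).$$
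Letting $\varepsilon\to0$ proves lower semicontinuity.

Applying this at each fixed $\delta<\delta_c(\lambda)$ gives $\liminf_j\delta_c(\lambda^{(j)})\ge\delta_c(\lambda)$. It also shows that the interval $\{\delta\ge0:\phi(\lambda,\delta)>0\}$ is relatively open in $[0,\infty)$. This interval contains $0$, and it is bounded by comparison with a branching process. Therefore
$$\phi(\lambda,\delta)>0\iff\delta<\delta_c(\lambda). \tag{9}$$

**Upper semicontinuity of $\phi$.** Couple the parameters $(\lambda,\delta)$ and $(\lambda',\delta')$ by sharing each kind of mark at the smaller of its two rates. The processes agree until an unshared mark occurs at an infected site. The probability that this happens by time $t$ is at most
$$\big(\|\lambda-\lambda'\|_1+|\delta-\delta'|\big)\,t\exp(|\lambda|t).$$
So $\mathbb P(\xi_t\ne\emptyset)$ is continuous in the parameters, and $\phi=\inf_t\mathbb P(\xi_t\ne\emptyset)$ is upper semicontinuous. This proves the first assertion of part 1. The same coupling shows that $\mathbb E|\xi_t|$ is continuous, since the Yule process bounds $\mathbb E|\xi_t|^2$ locally uniformly.

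**The critical value.** Suppose that $\chi(\lambda,\delta)<\infty$. Then $\mathbb E|\xi_t|<1$ for some $t$, and this remains true for all nearby parameters. By the Markov property and a union bound, $\mathbb E|\xi_{kt}|\le(\mathbb E|\xi_t|)^k$, so the process dies out for all these parameters. Consequently $\delta>\delta_c(\lambda)$ and $\limsup_j\delta_c(\lambda^{(j)})\le\delta$.

By sharpness, this applies to every $\delta>\delta_c(\lambda)$. Hence $\limsup_j\delta_c(\lambda^{(j)})\le\delta_c(\lambda)$, which completes part 1. We have also shown that $\chi(\lambda,\delta)<\infty$ if and only if $\delta>\delta_c(\lambda)$. Together with (9), this proves part 2. ∎
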